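\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\DD}{\mathfrak D}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\bs}{\boldsymbol}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\slth}{\mathfrak{sl}_3}

\begin{document}

\title[On separation of variables in the Gaudin model]
{On a short proof of the separation of variables in the $\slth$ Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Mukhin, Schechtman, Tarasov and Varchenko on separation of
variables in the $\slth$ Gaudin model is deduced from the eigenvalue of the
Casimir operator. The proof works for every symmetrizable Kac--Moody algebra.
\end{abstract}

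\maketitle

\section{Introduction}

Mukhin, Schechtman, Tarasov and Varchenko \cite{MSTV} found a second order
differential operator with two roles in the $\slth$ Gaudin model. It encodes
the Bethe ansatz equations, and it gives an $\slth$ version of Sklyanin's
separated equations \cite{Sk}. We give a short proof of the separation
theorem. The statement about the Bethe ansatz equations comes out of the same
formula.

References to \cite{MSTV} follow the arXiv version. The separated equation
printed there has a sign error. We prove the corrected equation, and the
appendix shows that the correction is necessary.

\subsection{}
Section \ref{sec Gaudin} fixes the notation. The Gaudin Hamiltonians
$H_1,\dots,H_n$ depend on distinct numbers $z_1,\dots,z_n$ and act on a tensor
product $M=M_{\La_1}\otimes\dots\otimes M_{\La_n}$ of Verma modules.
Throughout the paper $n\ge2$ and
\begin{equation}\label{la c}
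\la(y)=\sum_{i=1}^n\frac{\La_i}{y-z_i}\,,\qquad
c_i=\sum_{k\ne i}\frac{(\La_i,\La_k)}{z_i-z_k}\,.
\end{equation}

\subsection{}
In Section \ref{sec Bethe}, we introduce the differential operator and apply it
to a product of polynomials of one variable. The result is formula
\eqref{product}. For polynomials with distinct roots away from $z_1,\dots,z_n$,
this formula gives the first main result of \cite{MSTV}, the differential form
of the Bethe ansatz equations (Theorems 4.2.3 and 7.4.1 there). See
Theorem \ref{Bethe thm}.

\subsection{}\label{intro sl3}
In Section \ref{sec separation}, we prove the separation theorem. To state it,
let $\g=\slth$. Identify $M$ with the polynomials in the variables
$x_1^{(i)},x_2^{(i)},x_3^{(i)}$, $i=1,\dots,n$, by writing
$(x_1^{(i)})^p(x_3^{(i)})^q(x_2^{(i)})^s$ for the vector
$e_{2,1}^p\,e_{3,1}^q\,e_{3,2}^s\,v_{\La_i}$ of the $i$-th factor. Grade $M$ by
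the total degree in the $x_3^{(i)}$. Let $F_0$ be the degree zero part of
$F\in M$, and let $\bar H_i$ be the degree preserving part of $H_i$.

Pass to Sklyanin's variables $u_a,y_a^{(1)},\dots,y_a^{(n-1)}$ by formula
\eqref{change}. If $F$ has weight $\sum_i\La_i-l_1\al_1-l_2\al_2$, then
$F_0=u_1^{l_1}u_2^{l_2}\,\psi$, where $\psi$ is a polynomial in the
$y_1^{(j)},y_2^{(j)}$. Let $\DD$ be the diagonal $y_1^{(j)}=y_2^{(j)}$,
$j=1,\dots,n-1$. Set
\begin{equation}\label{L}
L_j=\p_{y_1^{(j)}}^2-\p_{y_1^{(j)}}\p_{y_2^{(j)}}+\p_{y_2^{(j)}}^2
-\sum_{i=1}^n
\frac1{y_1^{(j)}-z_i}\Bigl((\La_i,\al_1)\p_{y_1^{(j)}}
+(\La_i,\al_2)\p_{y_2^{(j)}}+\mu_i-c_i\Bigr).
\end{equation}

\subsubsection{}\label{main thm}
{\bf Theorem} (\cite[Theorems 1.5.1 and 6.5.4]{MSTV}).
{\it Let $\mu_1+\dots+\mu_n=0$. For any $F$ of weight
$\sum_i\La_i-l_1\al_1-l_2\al_2$, we have on $\DD$
\begin{equation}\label{main eq}
\sum_{i=1}^n\frac{(\bar H_i-\mu_i)F_0}{y_1^{(j)}-z_i}
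\ =\ u_1^{l_1}u_2^{l_2}\,L_j\psi\,,\qquad j=1,\dots,n-1\,.
\end{equation}
The $n$ equations $\bigl((\bar H_i-\mu_i)F_0\bigr)|_\DD=0$ are equivalent to
the $n-1$ equations $(L_j\psi)|_\DD=0$. They hold whenever $H_iF=\mu_iF$ for
all $i$.}

\subsection{}
The only earlier proof known to us is that of \cite{MSTV}. It writes a basis of
$\slth$ as differential operators of order up to three, expands the Casimir
element, splits it into four parts and studies their degrees. The theorem is
then reduced to five differential identities, which are derived from
Sklyanin's theorem for $\slt$.

Our proof needs none of these steps. It rests on the remark that a monomial in
the $x_a^{(i)}$ is already separated: in Sklyanin's variables it is a product
of polynomials of one variable, with all roots at $z_1,\dots,z_n$. So formula
\eqref{product} applies to it, and the differential operator multiplies it by
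an explicit function. The eigenvalue of the Casimir operator shows that the
Hamiltonians produce the same function. No derivative has to be transformed to
the new variables, and no structure constant of $\slth$ is used.

For this reason we write the proof for an arbitrary symmetrizable Kac--Moody
algebra, see Theorem \ref{identity thm}. Sklyanin's theorem is the case of rank
one. An extension beyond $\slth$ was proposed in \cite[Section 1.7]{MSTV}.

\subsection{}
The following ingredients are borrowed. The change of variables, and the idea
of moving the lowering current to the left and substituting its zero, are due
to Sklyanin \cite{Sk}; see also \cite{F1,St}. Taking the degree zero part and
restricting it to the diagonal is the idea of \cite{MSTV}. Our functional
$\phi$ in Section \ref{proof} is a Whittaker functional, and its use with the
Casimir operator parallels Kostant's treatment of the Toda lattice \cite{Ko}.

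Up to terms independent of $\beta$, the function $R_\beta$ in \eqref{product}
is the quadratic component of the Miura transformation. The residue computation
that proves Theorem \ref{Bethe thm} is known in that language
\cite{FFR,F2,LVY}, and we claim no novelty for it. In rank one that theorem is
due to Stieltjes \cite[Section 6.8]{Sz}; for related polylinear equations see
\cite{L}. A different separation of variables for $\slth$ is given in \cite{R}.

\section{Casimir operator and the Gaudin model}\label{sec Gaudin}

\subsection{Lie algebra}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a symmetrizable Kac--Moody algebra with its
standard invariant form $(\,,)$ and linearly independent simple roots
$\al_1,\dots,\al_r$. The reader may take $\g=\slth$ with the trace form.
Identify $\h$ with $\h^*$, and fix $\rho$ such that
$(\rho,\al_a)=\frac12(\al_a,\al_a)$ for all $a$.

Let $(h_s)$ be an orthonormal basis of $\h$. Let $(f_\nu)_{\nu\ge1}$ be a basis
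of $\n_-$ consisting of root vectors, numbered so that $f_1,\dots,f_r$ have
weights $-\al_1,\dots,-\al_r$. Let $(e_\nu)$ be the dual basis of $\n_+$. For
$\slth$ we take $f_1=e_{2,1}$, $f_2=e_{3,2}$, $f_3=e_{3,1}$. All sums over
$\nu$ below are finite on each vector.

\subsection{Casimir operator}
Let $M_\La$ be the Verma module with highest weight vector $v_\La$. We use the
following standard fact \cite[Corollary 2.6]{K}: the Casimir operator
$2\rho+\sum_sh_s^2+2\sum_\nu f_\nu e_\nu$ acts on $M_\La$ as the scalar
$(\La+2\rho,\La)$. On a vector $v$ of weight $\La-\gamma$, its first two terms
give $(\La-\gamma+2\rho,\La-\gamma)$. Hence
\begin{equation}\label{Casimir}
\sum_\nu f_\nu e_\nu\,v\ =\
\Bigl((\La+\rho,\gamma)-\tfrac12(\gamma,\gamma)\Bigr)\,v\,.
\end{equation}

\subsection{Gaudin Hamiltonians}
Fix any weights $\La_1,\dots,\La_n$ and distinct complex numbers
$z_1,\dots,z_n$. The Hamiltonians on
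$M=M_{\La_1}\otimes\dots\otimes M_{\La_n}$ are
\[
H_i=\sum_{k\ne i}\frac{\Omega^{(ik)}}{z_i-z_k}\,,\qquad
\Omega=\sum_sh_s\otimes h_s+\sum_\nu(f_\nu\otimes e_\nu+e_\nu\otimes f_\nu)\,,
\]
where upper indices indicate tensor factors. By symmetry, $\sum_iH_i=0$ and
$\sum_ic_i=0$. Set $w_i=1/(y-z_i)$. Since $w_i-w_k=(z_i-z_k)w_iw_k$, we have
\begin{equation}\label{pairs}
\sum_{i=1}^nw_i\,(H_i-c_i)\ =\
\sum_{i<k}w_iw_k\bigl(\Omega^{(ik)}-(\La_i,\La_k)\bigr)\,.
\end{equation}

\section{Differential form of the Bethe ansatz equations}\label{sec Bethe}

\subsection{Differential operator}
For a polynomial $g(y_1,\dots,y_r)$, define a function of one variable $y$ by
\[
Dg\ =\ \Bigl(\,\frac12\sum_{a,b=1}^r(\al_a,\al_b)\,\p_{y_a}\p_{y_b}g
-\sum_{a=1}^r(\la(y),\al_a)\,\p_{y_a}g\Bigr)\Big|_{y_1=\dots=y_r=y}\,.
\]
For $\slth$, the second order part is
$\p_{y_1}^2-\p_{y_1}\p_{y_2}+\p_{y_2}^2$.

Let $P_1,\dots,P_r$ be nonzero polynomials of one variable, and set
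$\beta(y)=\sum_a\al_a\,P_a'(y)/P_a(y)$. From $P''/P=(P'/P)^2+(P'/P)'$ and the
definition of $\rho$ we get
\begin{equation}\label{product}
\frac{D\bigl(P_1(y_1)\cdots P_r(y_r)\bigr)}{P_1(y)\cdots P_r(y)}\ =\ R_\beta(y)\,,
\qquad
R_\beta=\tfrac12(\beta,\beta)-(\la,\beta)+(\rho,\beta')\,.
\end{equation}

\subsection{Bethe ansatz equations}\label{BAE sec}
Let $\bs t=(t_p^{(a)})$, $a=1,\dots,r$, $p=1,\dots,l_a$, be distinct numbers,
different from $z_1,\dots,z_n$. The Bethe ansatz equations are
\begin{equation}\label{BAE}
\sum_{(b,q)\ne(a,p)}\frac{(\al_a,\al_b)}{t_p^{(a)}-t_q^{(b)}}
-\sum_{i=1}^n\frac{(\al_a,\La_i)}{t_p^{(a)}-z_i}\ =\ 0
\qquad\text{for all }a,p\,.
\end{equation}

\subsubsection{}\label{Bethe thm}
{\bf Theorem} (\cite[Theorems 4.2.3 and 7.4.1]{MSTV}).
{\it Set $P_a(y)=\prod_p(t_p^{(a)}-y)$. Equations \eqref{BAE} hold if and only
if, for some $\mu_1,\dots,\mu_n$ with sum zero,}
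\begin{equation}\label{BAE diff}
D\bigl(P_1(y_1)\cdots P_r(y_r)\bigr)\ =\
P_1(y)\cdots P_r(y)\,\sum_{i=1}^n\frac{\mu_i-c_i}{y-z_i}\,.
\end{equation}

\begin{proof}
The rational function $R_\beta$ is $O(y^{-2})$ at infinity and has at most
simple poles at the $z_i$. Its only other possible poles are the $t_p^{(a)}$.
Since $\sum_ic_i=0$, partial fractions show that the required $\mu_i$ exist
exactly when $R_\beta$ is regular at every $t=t_p^{(a)}$.

Near $t$, write $\beta=\al_a/(y-t)+\gamma(y)$ with $\gamma$ regular. The double
poles of $\frac12(\beta,\beta)$ and $(\rho,\beta')$ cancel. The residue of
$R_\beta$ is $(\al_a,\gamma(t)-\la(t))$, which is the left side of \eqref{BAE}.
\end{proof}

\section{On separation of variables}\label{sec separation}

\subsection{Degree zero part}
Consider the linear map $\n_-\to\C[x_1,\dots,x_r]$ that sends $f_\nu$ to
$x_\nu$ for $\nu\le r$ and to zero for $\nu>r$. It kills commutators, since a
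simple root is not a sum of two positive roots. So it extends to an algebra
homomorphism on $U(\n_-)$. The space $M$ is a free $U(\n_-)^{\otimes n}$-module
with generator $v_{\La_1}\otimes\dots\otimes v_{\La_n}$. We obtain a linear map
\[
M\to\C[\,x_a^{(i)}:1\le a\le r,\ 1\le i\le n\,]\,,\qquad F\mapsto F_0\,,
\]
which sends the generator to $1$ and satisfies
\begin{equation}\label{zero part}
(f_\nu^{(i)}F)_0=x_\nu^{(i)}F_0\quad(\nu\le r)\,,\qquad\quad
(f_\nu^{(i)}F)_0=0\quad(\nu>r)\,.
\end{equation}
For $\slth$ this map sets all $x_3^{(i)}$ equal to zero, so the notation agrees
with Section \ref{intro sl3}.

\subsection{Sklyanin's variables}
We regard $F_0$ as a polynomial in the variables $u_a,y_a^{(j)}$,
$j=1,\dots,n-1$, by the substitution
\begin{equation}\label{change}
x_a^{(i)}\ =\ u_a\,
\frac{\prod_{j}(z_i-y_a^{(j)})}{\prod_{k\ne i}(z_i-z_k)}\,.
\end{equation}
Equivalently, by partial fractions,
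\begin{equation}\label{current}
\sum_{i=1}^n\frac{x_a^{(i)}}{y-z_i}\ =\ u_a\,
\frac{\prod_{j}(y-y_a^{(j)})}{\prod_{i}(y-z_i)}\,.
\end{equation}
Let $\DD_j$ be the subspace $y_1^{(j)}=\dots=y_r^{(j)}$, and denote the common
value by $y^{(j)}$. Set $\DD=\bigcap_j\DD_j$. Let $D_j$ be the operator $D$
applied in the variables $y_1^{(j)},\dots,y_r^{(j)}$, the other variables being
parameters. Thus $D_jF_0$ is a rational function on $\DD_j$.

\subsection{Gaudin Hamiltonians in Sklyanin's variables}

\subsubsection{}\label{identity thm}
{\bf Theorem.}
{\it For every $F\in M$ and $j=1,\dots,n-1$, we have on $\DD_j$}
\begin{equation}\label{identity}
\sum_{i=1}^n\frac{\bigl((H_i-c_i)F\bigr)_0}{y^{(j)}-z_i}\ =\ D_jF_0\,.
\end{equation}

\subsubsection{}\label{proof}
{\it Proof of Theorem \ref{identity thm}.}
By linearity, we may assume that $F$ is a tensor product of weight vectors. Let
the $i$-th factor have weight $\La_i-\beta_i$, where
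$\beta_i=\sum_am_{ia}\al_a$, and set
\[
\beta(y)=\sum_{i=1}^n\frac{\beta_i}{y-z_i}\,.
\]
Fix a point of $\DD_j$ at which $y=y^{(j)}$ differs from all $z_i$. Then the
$w_i=1/(y-z_i)$ are numbers. For $G\in M$, let $\phi(G)$ be the value of $G_0$
at this point. We show that both sides of \eqref{identity} take the value
$R_\beta(y)\,\phi(F)$.

\smallskip
{\it The right side.} By \eqref{zero part}, $F_0$ is a constant multiple,
possibly zero, of the monomial $\prod_{i,a}(x_a^{(i)})^{m_{ia}}$. So by
\eqref{change},
\[
F_0=C\cdot P_1(y_1^{(j)})\cdots P_r(y_r^{(j)})\,,\qquad
P_a(y)=\prod_{i=1}^n(z_i-y)^{m_{ia}}\,,
\]
where $C$ does not depend on $y_1^{(j)},\dots,y_r^{(j)}$. Here
$\sum_a\al_aP_a'/P_a=\beta$, and \eqref{product} gives the value
$R_\beta(y)\,\phi(F)$.

\smallskip
{\it The left side.} Set $f_\nu(y)=\sum_iw_if_\nu^{(i)}$ and
$e_\nu(y)=\sum_iw_ie_\nu^{(i)}$. Then
\begin{equation}\label{vanish}
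\phi\bigl(f_\nu(y)\,G\bigr)=0\qquad\text{for all $\nu$ and all $G\in M$}\,.
\end{equation}
For $\nu>r$ this follows from \eqref{zero part}. For $\nu\le r$ it follows from
\eqref{zero part} and \eqref{current}, because $y=y_\nu^{(j)}$.

Apply \eqref{pairs} to $F$. The terms $h_s\otimes h_s$ and the constants
together multiply $F$ by
\[
\sum_{i<k}w_iw_k\bigl((\La_i-\beta_i,\La_k-\beta_k)-(\La_i,\La_k)\bigr)
=\sum_{i\ne k}w_iw_k\bigl(\tfrac12(\beta_i,\beta_k)-(\La_i,\beta_k)\bigr).
\]
The remaining terms are
$\sum_\nu\sum_{i\ne k}w_iw_kf_\nu^{(i)}e_\nu^{(k)}F$. We add and subtract the
terms with $i=k$. By \eqref{Casimir}, this gives
\[
\sum_\nu f_\nu(y)e_\nu(y)F\ +\
\sum_iw_i^2\bigl(\tfrac12(\beta_i,\beta_i)-(\La_i,\beta_i)-(\rho,\beta_i)\bigr)F\,.
\]
Since $\beta=\sum_iw_i\beta_i$, $\la=\sum_iw_i\La_i$ and
$\beta'=-\sum_iw_i^2\beta_i$, the two scalars add up to $R_\beta(y)$. Thus
\[
\sum_iw_i(H_i-c_i)F\ =\ R_\beta(y)\,F+\sum_\nu f_\nu(y)e_\nu(y)F\,.
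\]
Applying $\phi$ and using \eqref{vanish}, we get the value
$R_\beta(y)\,\phi(F)$.
\hfill$\square$

\subsection{Separated equations}
Let $\mu_1+\dots+\mu_n=0$ and $F\in M$. Set $g_i=((H_i-\mu_i)F)_0$. Theorem
\ref{identity thm} says that on $\DD_j$
\begin{equation}\label{separated}
\sum_{i=1}^n\frac{g_i}{y^{(j)}-z_i}\ =\
D_jF_0-F_0\sum_{i=1}^n\frac{\mu_i-c_i}{y^{(j)}-z_i}\,.
\end{equation}

\subsubsection{}\label{cor}
{\bf Corollary.}
{\it If $H_iF=\mu_iF$ for all $i$, then the right side of \eqref{separated}
vanishes on $\DD_j$. For arbitrary $F$, it vanishes on $\DD$ for all $j$ if and
only if $g_1,\dots,g_n$ vanish on $\DD$.}

\begin{proof}
Everything except ``only if'' is immediate from \eqref{separated}. Take a point
of $\DD$ where the numbers $y^{(j)}$, $z_i$ are all distinct. As $\sum_ig_i=0$,
the numerator of $\sum_ig_i/(y-z_i)$ has degree at most $n-2$ in $y$. It has
$n-1$ zeros $y^{(j)}$, so all $g_i$ vanish at this point. Such points are dense
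in $\DD$.
\end{proof}

\subsubsection{}
{\it Proof of Theorem \ref{main thm}.}
For $\slth$, the right side of \eqref{separated} is
$u_1^{l_1}u_2^{l_2}L_j\psi$. The first part of Corollary \ref{cor} gives the
statement about eigenvectors. Now regard $F_0$ itself as a vector of $M$. Then
$(F_0)_0=F_0$ and $(H_iF_0)_0=\bar H_iF_0$. For this vector, \eqref{separated}
is \eqref{main eq}, and the second part of Corollary \ref{cor} gives the
equivalence of the two systems.
\hfill$\square$

\subsection{Canonical weight function}
Theorems \ref{Bethe thm} and \ref{identity thm} also give the converse to the
Bethe ansatz.

\subsubsection{}
{\bf Corollary.}
{\it Let $\bs t$ be as in Section \ref{BAE sec}. Suppose that a common
eigenvector $F$ of $H_1,\dots,H_n$ has
\begin{equation}\label{weight fn}
F_0\ =\ \prod_{a=1}^r\prod_{p=1}^{l_a}\
\sum_{i=1}^n\frac{x_a^{(i)}}{t_p^{(a)}-z_i}\,.
\end{equation}
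Then $\bs t$ satisfies \eqref{BAE}.}

\begin{proof}
By \eqref{current}, $F_0$ is a nonzero constant times
$\prod_a\bigl(u_a^{l_a}\prod_jP_a(y_a^{(j)})\bigr)$, where
$P_a(y)=\prod_p(t_p^{(a)}-y)$. The eigenvalues $\mu_i$ have sum zero, and
Corollary \ref{cor} with $j=1$ gives \eqref{BAE diff}. Now apply Theorem
\ref{Bethe thm}.
\end{proof}

\subsubsection{}
Consider the canonical weight function for $\slth$
\cite[Section 3.2.1]{MSTV}. Its terms without $e_{3,1}$ are obtained by
assigning each $t_p^{(a)}$ to a tensor factor $i$, with coefficient
$1/(t_p^{(a)}-z_i)$. Their sum is \eqref{weight fn}. So the corollary contains
\cite[Theorem 6.7.4]{MSTV}.

\section{Appendix. Signs and normalizations}

\subsection{Separated equations}
In Theorems 1.5.1 and 6.5.4 of \cite{MSTV}, the three second order terms have
signs opposite to those in \eqref{L}. The other terms agree. The following
example shows that the printed signs cannot be right.

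Let $n=2$, $(\La_1,\al_1)=1$, $\La_2=0$ and
$F=e_{2,1}^2v_{\La_1}\otimes v_{\La_2}$. Both factors are killed by $\n_+$, and
the second has weight zero. Hence $\Omega F=0$, and $F$ is an eigenvector with
$\mu_i=c_i=0$. Up to a constant factor, $\psi=(y_1^{(1)}-z_1)^2$. Then
$L_1\psi=2-2=0$, while the printed operator gives $-2-2=-4$. The error comes
from a missing minus sign in the first identity of \cite[Section 5.3.2]{MSTV}.

The left side of \eqref{main eq} is denoted $K_j(\bs z)_0F_0$ in
\cite[Section 6.5]{MSTV}. The definition there omits the terms of $\bar H_i$
that contain derivatives in the $x_3^{(i)}$. These terms kill $F_0$.

\subsection{Bethe ansatz equations}
Let $\tilde\mu_i$ denote the parameters used in \cite{MSTV}. After division by
$P_1P_2$, the equation of Theorem 4.2.3 there is
$R_\beta+\sum_i(\tilde\mu_i-c_i)/(y-z_i)=0$. The equation of Theorem 7.4.1 has
$2R_\beta$ in place of $R_\beta$. They become \eqref{BAE diff} under the
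substitutions $\tilde\mu_i=2c_i-\mu_i$ and $\tilde\mu_i=3c_i-2\mu_i$,
respectively. Both substitutions are bijections on tuples with sum zero, so
both theorems follow from Theorem \ref{Bethe thm}. With our normalization, the
parameters $\mu_i$ in \eqref{BAE diff} and \eqref{separated} are the same.

\end{document}
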